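# A TWO-SITE INEQUALITY FOR HITTING TIMES IN THE SYMMETRIC EXCLUSION PROCESS ON $\mathbb Z^d$

Claude

*Autonomous unpublished manuscript*

Asselah and Dai Pra bounded the law of the symmetric exclusion process, conditioned to avoid a one-site or two-site pattern, between two explicit measures that do not depend on time. We prove their bounds for both patterns at once, by summing an elementary inequality over the bonds at one site. No auxiliary Markov process or correlation inequality is used. For the two-site pattern, we halve the rate required on the central bond and show that the principal eigenfunction is unique.

## 1. Introduction

This note concerns the symmetric simple exclusion process on $\mathbb Z^d$, with $d\ge5$. A configuration $\eta\in\{0,1\}^{\mathbb Z^d}$ is identified with its set of occupied sites. We write $\eta+i$ for $\eta\cup\{i\}$, and do so only when $i\notin\eta$. Each nearest-neighbor bond $b$ carries an independent Poisson process of marks of rate $c_b$. At a mark, $\eta$ becomes $\eta^b$, in which the values at the ends of $b$ are swapped. The Bernoulli product measure $\nu_\rho$, of fixed density $\rho\in(0,1)$, is reversible [9].

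Let $\tau$ be the hitting time of $\mathcal A=\{\eta:\eta\supset\Lambda\}$, in one of two settings.

1. *Pattern $\mathcal A_1$.* Here $\Lambda=\{0\}$, and all rates equal $1$.
2. *Pattern $\mathcal A_2$.* Here $\Lambda=\{0,0'\}$ is a bond of rate $\beta$, and all other rates equal $1$.

Let $T_t(\pi)$ be the law of $\eta_t$ given $\{\tau>t\}$, when the initial law is $\pi$. By reversibility,

$$
f_t(\eta):=\frac{dT_t(\nu_\rho)}{d\nu_\rho}(\eta)=\frac{P_\eta(\tau>t)}{P_{\nu_\rho}(\tau>t)}.
$$

The interest of estimates uniform in $t$ comes from the following result of [3, 5], which is recovered in Section 4.

**Fact 1.1.** *If $(f_t)$ is bounded in $L^2(\nu_\rho)$, then it converges in $L^2(\nu_\rho)$, and $P_{\nu_\rho}(\tau>t)$ is asymptotic to a constant times an exponential.*

Let $h_i$ be the probability that a simple random walk started at $i$ ever visits $\Lambda$. We recall in the Appendix that $h_*:=\sup_{i\notin\Lambda}h_i<1/2$ and $\sum_i h_i^2<\infty$. Define

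$$
C=\frac1{1-2h_*},\qquad w_i=1+Ch_i,\qquad \frac{\alpha_i}{1-\alpha_i}=\frac1{w_i}\,\frac{\rho}{1-\rho}.
\tag{1.1}
$$

Let $\nu_\alpha$ be the product measure with densities $(\alpha_i)$, conditioned on $\mathcal A^c$. We write $\prec$ for stochastic order. The main result is the following.

**Theorem 1.2.** *Consider $\mathcal A_1$, or $\mathcal A_2$ with $\beta\ge d-\frac12$. For every $t>0$,*

$$
\nu_\alpha\prec T_t(\nu_\rho)\prec\nu_\rho .
\tag{1.2}
$$

*Moreover, $0<\alpha_i\le\rho$ and $\sum_i(1-\alpha_i/\rho)^2<\infty$. With normalizing constants $Z_n$, the measure $\nu_\alpha$ has density*

$$
\frac{d\nu_\alpha}{d\nu_\rho}(\eta)=\lim_{n\to\infty}\frac{\mathbf 1_{\mathcal A^c}(\eta)}{Z_n}\prod_{i\in[-n,n]^d}w_i^{-\eta(i)}.
$$

This contains Propositions 1.3 and 1.4 of Asselah and Dai Pra [4], with the same measures $\nu_\alpha$. They assume $\beta\ge2d-1$.

The case of $\mathcal A_1$ is due to Asselah and Ferrari [5], who used two dual processes and an extension of Andjel's correlation inequality [1]. The proof in [4] passes to finite systems with reservoirs. It then combines a Doob transform, the Feynman–Kac formula, monotonicity of the transformed dynamics and the FKG inequality. For $\mathcal A_2$, that monotonicity requires a specially built coupling of trajectories.

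None of these steps is needed here. Section 2 shows by induction that adding a particle at $i$ divides the survival probability by at most $w_i$, unless it completes the pattern. Section 3.1 deduces (1.2) by revealing the sites one at a time. Together with the Appendix, this is the whole proof.

**Remark 1.3.** The weights (1.1) come from [4], as does the idea of combining their harmonicity with $x+1/x\ge2$. For $\mathcal A_1$, a bound of the form of Lemma 2.2 is the key estimate of [5]. Convex sets of functions defined by such bounds appear in [2], and a bond-by-bond use of the arithmetic–geometric mean inequality appears in [1]. Uniformization and site-by-site coupling are standard. The new step is Lemma 2.1, which allows us to work directly with the original dynamics.

The rest of the note treats the other results of [4] and is not needed for Theorem 1.2. First, consider exclusion on $\mathbb Z^d\setminus\{0\}$, with births at rate $a_+>0$ and deaths at rate $a_->0$ at the neighbors of $0$. In Section 3.2 we recover Proposition 1.6 of [4].

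**Proposition 1.4.** *Take $\Lambda=\{0\}$, and replace $C$ in (1.1) by a large enough constant, depending on $a_\pm$, $\rho$ and $d$. Define $\tilde\alpha_i$ by $\tilde\alpha_i/(1-\tilde\alpha_i)=w_i\rho/(1-\rho)$. There is a stationary measure that lies stochastically between the product measures with densities $(\alpha_i)_{i\ne0}$ and $(\tilde\alpha_i)_{i\ne0}$.*

Next, set $\bar S_tg(\eta)=E_\eta[g(\eta_t);\tau>t]$. Norms and scalar products are those of $L^2(\nu_\rho)$.

**Proposition 1.5.** *In the setting of Theorem 1.2, there are $\lambda>0$ and a probability density $u$, positive almost everywhere on $\mathcal A^c$, such that*

$$
e^{\lambda t}\bar S_tg\longrightarrow\frac{\langle g,u\rangle}{\|u\|^2}\,u
\quad\text{in }L^2(\nu_\rho),\qquad\text{for all } g\in L^2(\nu_\rho).
\tag{1.3}
$$

*In particular, $f_t\to u$ in $L^2(\nu_\rho)$ and $e^{\lambda t}P_{\nu_\rho}(\tau>t)\to\|u\|^{-2}$.*

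Thus the principal eigenvalue is simple, which was left open for $\mathcal A_2$ in [4]. We prove this in Section 4. In Section 5 we deduce from (1.3) the limits of conditioned trajectories found in [4].

## 2. The two-site method

We use only the following properties of the weights: $w\ge1$, $w$ is constant on $\Lambda$, and

$$
\sum_{j\sim i}w_j=2d\,w_i
\quad\text{and}\quad 2w_i\le w_0
\qquad\text{for } i\notin\Lambda.
\tag{2.1}
$$

The last inequality is a rewriting of $C(1-2h_i)\ge1$.

Fix $N$, and let $\mathcal X$ be the set of configurations on $\mathbb Z^d$ with at most $N$ particles. Let $\mathcal K$ be the closed convex cone of bounded functions $f\ge0$ on $\mathcal X$ that vanish on $\mathcal A$ and satisfy

$$
f(\eta)\le w_if(\eta+i)\qquad\text{whenever }\eta+i\in\mathcal X\setminus\mathcal A.
\tag{2.2}
$$

**Lemma 2.1.** *Let $f\in\mathcal K$ and $\xi=\eta+i\in\mathcal X\setminus\mathcal A$. For every bond $b=\{i,j\}$,*

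$$
f(\eta)+f(\eta^b)\le w_jf(\xi)+w_if(\xi^b).
\tag{2.3}
$$

*Proof.* If $j\in\eta$, then $\xi^b=\xi=\eta^b+j$, and (2.3) is the sum of two instances of (2.2).

If $j\notin\eta$, the left side is $2f(\eta)$, and $\xi^b=\eta+j$. The first term on the right is at least $(w_j/w_i)f(\eta)$. When $\xi^b\notin\mathcal A$, the second is at least $(w_i/w_j)f(\eta)$, and we use $x+1/x\ge2$. When $\xi^b\in\mathcal A$, we have $j\in\Lambda$ and $i\notin\Lambda$, so $w_j/w_i\ge2$ and the first term suffices. $\square$

**Lemma 2.2.** *In the setting of Theorem 1.2, for all $t\ge0$ and all configurations $\eta+i\notin\mathcal A$,*

$$
P_\eta(\tau>t)\le w_i\,P_{\eta+i}(\tau>t).
$$

*Proof.* On bounded functions on $\mathcal X$ that vanish on $\mathcal A$, the killed generator

$$
\bar{\mathcal L}f(\eta)=\mathbf 1_{\mathcal A^c}(\eta)\sum_b c_b\bigl(f(\eta^b)-f(\eta)\bigr)
$$

is a bounded operator. We claim that $Q=\bar{\mathcal L}+\kappa I$ maps $\mathcal K$ into itself when $\kappa$ is large. Since $\mathbf 1_{\mathcal A^c}\in\mathcal K$, the claim gives

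$$
P_\cdot(\tau>t)=e^{-\kappa t}\sum_{n\ge0}\frac{t^n}{n!}\,Q^n\mathbf 1_{\mathcal A^c}\in\mathcal K.
$$

As $N$ is arbitrary, this is the lemma for finite $\eta$. Almost surely, the initial contents of only finitely many sites visit $\Lambda$ by time $t$. Hence $P_{\eta\cap[-n,n]^d}(\tau>t)\to P_\eta(\tau>t)$, and the lemma follows for all $\eta$.

To prove the claim, take $f\in\mathcal K$. For large $\kappa$, the operator $Q$ has nonnegative entries, so only (2.2) needs checking. Fix $\xi=\eta+i\in\mathcal X\setminus\mathcal A$ and put

$$
D=w_if(\xi)-f(\eta)\ge0,\qquad D_b=w_if(\xi^b)-f(\eta^b).
$$

Let $E$ be the set of bonds meeting $\xi\cup\Lambda$. Then

$$
w_iQf(\xi)-Qf(\eta)=\Bigl(\kappa-\sum_{b\in E}c_b\Bigr)D+\sum_{b\in E}c_bD_b .
$$

The total rate of $E$ is bounded uniformly in $\xi\in\mathcal X$. It is therefore enough to show that

$$
\sum_{b\in E}c_bD_b\ge-2d\,D.
\tag{2.4}
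$$

*Case 1: $i\notin\Lambda$.* If $i\notin b$, then $\xi^b=\eta^b+i$. Either (2.2) applies to this pair or both configurations lie in $\mathcal A$, so $D_b\ge0$. The $2d$ bonds at $i$ have rate $1$, and Lemma 2.1 and (2.1) give

$$
\sum_{j\sim i}D_{\{i,j\}}\ge\sum_{j\sim i}\bigl(f(\eta)-w_jf(\xi)\bigr)=-2d\,D.
$$

This finishes the proof for $\mathcal A_1$, where no other case occurs.

*Case 2: $i\in\Lambda=\{0,0'\}$.* Say $i=0$, so that $\eta\cap\Lambda=\emptyset$. Put $x=f(\eta)$ and $z=w_0f(\eta+0')$. By (2.2), $z\ge x$. Bonds disjoint from $\Lambda$ again have $D_b\ge0$. The others are of three kinds, where $j\notin\Lambda$ and hence $w_j\le w_0/2$.

- For $b=\{0,0'\}$, we have $D_b=z-x$.
- For $b=\{0,j\}$, Lemma 2.1 gives $D_b\ge x-w_jf(\xi)\ge(x-D)/2$.
- For $b=\{0',j\}$, we have $D_b\ge-z/2$. Indeed, $D_b=D$ if $j\notin\eta$. If $j\in\eta$, then $\eta^b+j=\eta+0'$, so $f(\eta^b)\le w_jf(\eta+0')\le z/2$.

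There are $2d-1$ bonds of each of the last two kinds. Therefore

$$
\sum_{b\in E}c_bD_b\ge\bigl(\beta-d+\tfrac12\bigr)(z-x)-\bigl(d-\tfrac12\bigr)D\ge-2d\,D.\qquad\square
$$

## 3. Two applications

### 3.1. Proof of Theorem 1.2

The graphical construction shows that $f_t$ is decreasing. For $i\notin\Lambda$, Lemma 2.2 gives $f_t(\eta)\le w_if_t(\eta+i)$ for every $\eta\not\ni i$, both sides being zero on $\mathcal A$. Thus, under $T_t(\nu_\rho)$, the conditional probability $q_i$ that $i$ is occupied, given all other sites, satisfies

$$
q_i\le\rho\quad\text{for all }i,\qquad q_i\ge\alpha_i\quad\text{for }i\notin\Lambda.
\tag{3.1}
$$

By averaging, (3.1) also holds when we condition on only some of the other sites.

Enumerate the sites, beginning with $\Lambda$, and take independent uniform variables $U_i$ on $[0,1]$. Sample $\eta$ from $T_t(\nu_\rho)$ by occupying $i$ when $U_i$ is at most its conditional probability given the earlier sites. By (3.1),

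$$
\{i\notin\Lambda:U_i\le\alpha_i\}\ \subset\ \eta\ \subset\ \{i:U_i\le\rho\}.
\tag{3.2}
$$

This proves the upper bound in (1.2), and the lower bound for $\mathcal A_1$.

For $\mathcal A_2$, the left side of (3.2) is independent of $\eta\cap\Lambda$, so it remains to compare the marginals on $\Lambda$. By reflection symmetry, $T_t(\nu_\rho)$ gives the states $00,10,01$ probabilities of the form $1-2q,q,q$. Integrating Lemma 2.2 with $i=0$ over the sites outside $\Lambda$ yields

$$
\frac{q}{1-2q}\ge\frac1{w_0}\,\frac{\rho}{1-\rho}=\frac{\alpha_0}{1-\alpha_0}.
$$

The marginal of $\nu_\alpha$ has the same form, with equality. It is therefore obtained by deleting the particle of $\eta\cap\Lambda$, if there is one, independently and with a suitable probability. This proves (1.2).

Finally, $\alpha_i=\rho/(1+(1-\rho)Ch_i)$, so $0\le1-\alpha_i/\rho\le Ch_i$, which is square summable. By Kakutani's theorem [6], the product measure with densities $(\alpha_i)$ is then equivalent to $\nu_\rho$, and its density is the limit of the finite product densities. Conditioning on $\mathcal A^c$ gives the stated formula. $\square$

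### 3.2. Proof of Proposition 1.4

Put $\theta=a_+/(a_++a_-)$, and choose $C$ so that

$$
w_k^{-1}\le\frac{\theta(1-\rho)}{(1-\theta)\rho}\le w_k\qquad\text{for }k\sim0.
\tag{3.3}
$$

Let $V=[-n,n]^d\setminus\{0\}$, and consider the following irreducible chain on $\{0,1\}^V$. Bonds inside $V$ swap at rate $1$. A bond $\{k,j\}$ with $k\in V$ and $j\notin V$ resamples $\eta(k)$. It does so at rate $a_++a_-$ with density $\theta$ if $j=0$, and at rate $1$ with density $\rho$ otherwise.

Each bond acts on densities with respect to $\nu_\rho$ by a positive linear map $R_b$, and densities evolve under $\sum_bc_b(R_b-I)$. Define $\mathcal K$ as before, with $\mathcal X=\{0,1\}^V$ and $\mathcal A=\emptyset$. For $f\in\mathcal K$ and $\xi=\eta+i$, put $D_b=w_iR_bf(\xi)-R_bf(\eta)$.

If $i\notin b$, then $D_b\ge0$, because $R_b$ acts only on other coordinates. If $b=\{i,j\}$, we check that $c_bD_b\ge f(\eta)-w_jf(\xi)$. Write $\bar f=\rho f(\xi)+(1-\rho)f(\eta)$.

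- If $j\in V$, the proof of Lemma 2.1 applies.
- If $j=0$, then $D_b=\bigl(w_i\frac\theta\rho-\frac{1-\theta}{1-\rho}\bigr)\bar f\ge0$ by (3.3), while $f(\eta)\le w_0f(\xi)$.
- Otherwise $D_b=(w_i-1)\bar f\ge0$, which suffices if $f(\eta)\le f(\xi)$. If $f(\eta)>f(\xi)$, then $D_b\ge(w_i-1)f(\xi)\ge f(\eta)-f(\xi)$.

Summing gives (2.4), so the evolution preserves $\mathcal K$. Starting from $f=1$ and letting $t\to\infty$, we find that the invariant law $\mu_n$ has its density in $\mathcal K$. The coupling of Section 3.1 gives the lower bound for $\mu_n$. Exchanging particles and holes preserves (3.3) and gives the upper bound.

Any weak limit point of $(\mu_n)$ satisfies both bounds. It is stationary, since the finite and infinite generators agree on each local function for large $n$, and local functions form a core [9]. $\square$

## 4. Proof of Proposition 1.5

*An $L^2$ bound.* Let $M_n$ be the conditional expectation of $f_t$ under $\nu_\rho$, given $\Lambda$ and the first $n$ other sites. Let $i$ be the $n$th of these, and $q$ its conditional occupation probability under $T_t(\nu_\rho)$ given the earlier sites. Then $M_n$ equals $M_{n-1}$ times $q/\rho$ or $(1-q)/(1-\rho)$, according as $i$ is occupied or empty. This factor has conditional second moment $1+(q-\rho)^2/(\rho(1-\rho))$. Since $M_0$ is bounded uniformly in $t$, (3.1) and Fatou's lemma give

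$$
K:=\sup_t\|f_t\|^2\le\text{const}\cdot\prod_{i\notin\Lambda}\Bigl(1+\frac{(\rho-\alpha_i)^2}{\rho(1-\rho)}\Bigr)<\infty.
$$

*An eigenvalue.* The semigroup $\bar S_t$ is self-adjoint on $L^2(\mathcal A^c,\nu_\rho)$. Write $F(t)=P_{\nu_\rho}(\tau>t)=\int e^{-xt}\,m(dx)$, where $m$ is the spectral measure of $\mathbf 1_{\mathcal A^c}$. Let $\lambda=\min\operatorname{supp}m$, which is the exponential decay rate of $F$.

For bounded $g$ we have $|\bar S_tg|\le\|g\|_\infty\bar S_t1$, so $\|\bar S_tg\|=O(e^{-\lambda t})$. Since such $g$ are dense, $\lambda$ is the bottom of the whole spectrum. Hence $e^{\lambda t}\bar S_t$ is a contraction, and it converges strongly to the projection $\Pi$ onto the eigenspace of $\lambda$.

Now $F(2t)/F(t)^2=\|f_t\|^2\le K$, so $G(t)=Ke^{\lambda t}F(t)$ satisfies $G(2t)\le G(t)^2$. If $G(t)<1$ for some $t>0$, then $G$ decays exponentially along the times $2^nt$, contrary to the definition of $\lambda$. Thus $m(\{\lambda\})\ge1/K$, and $\Pi\ne0$.

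*Simplicity.* As in [2], we use the triviality of exchangeable events. Let $v\ge0$ be a nonzero element of the range of $\Pi$. The set $Z=\{\eta\notin\mathcal A:\bar S_1v(\eta)=0\}$ agrees almost everywhere on $\mathcal A^c$ with $\{v=0\}$.

Suppose $\eta,\eta^b\notin\mathcal A$. Insert an extra mark on $b$ at an independent uniform time in $[0,1]$. The new law of the marks is absolutely continuous with respect to the old one. Given the old marks, the extra one has positive probability of preceding all marks on bonds meeting $b\cup\Lambda$. In that case, the path from $\eta$ with the extra mark merges with the path from $\eta^b$ without it, before either hits $\mathcal A$. Hence $\eta\in Z$ implies $\eta^b\in Z$.

Since $\mathbb Z^d\setminus\Lambda$ is connected, $Z$ is invariant under finite permutations of these sites. By the Hewitt–Savage zero–one law, $\mathbf 1_Z$ is almost everywhere a function of $\eta\cap\Lambda$. Moving a particle from $\Lambda$ to an empty neighbor outside $\Lambda$ shows that this function is constant on $\mathcal A^c$. So $v>0$ almost everywhere on $\mathcal A^c$.

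For any real $v$ in the range of $\Pi$, we have $|v|\le e^{\lambda t}\bar S_t|v|$, and contractivity forces equality. Thus $v^+$ and $v^-$ are in the range too, and a nonzero $v$ has a strict constant sign. Two such functions cannot be orthogonal. The range is therefore spanned by one probability density $u$, which proves (1.3).

Finally, $\int u(\eta)P_\eta(\tau>t)\,d\nu_\rho=e^{-\lambda t}$. If $\lambda$ were zero, almost no configuration of $\mathcal A^c$ could reach $\mathcal A$, which is false. $\square$

## 5. The conditioned trajectories

We now recover Propositions 1.8 and 1.9 of [4]. Only reversibility and (1.3) are used. Under the general hypotheses $(\mathcal H)$ of [4], the eigenspace of $\lambda$ is assumed to be spanned by $u$. The strong convergence to $\Pi$ in Section 4 then gives (1.3), so the argument covers that setting too.

For $f,g\in L^2(\nu_\rho)$, (1.3) yields

$$
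E_{\nu_\rho}[f(\eta_0)g(\eta_t)\mid\tau>t]=\frac{\langle f,\bar S_tg\rangle}{\langle1,\bar S_t1\rangle}\longrightarrow\langle f,u\rangle\langle g,u\rangle.
$$

If $\pi$ has density $g\in L^2(\nu_\rho)$ and $\pi(\mathcal A^c)>0$, then $T_t(\pi)$ has density $\bar S_tg/\langle1,\bar S_tg\rangle$. This converges to $u$ in norm.

Lastly, let $\varphi$ be a bounded measurable function of a path of duration $r$, and write $t=s+r+s'$. The Markov property gives

$$
E_{\nu_\rho}[\varphi(\eta_{[s,s+r]})\mid\tau>t]
=\frac{F(s)F(s')}{F(t)}\,E_{\nu_\rho}\bigl[f_s(\eta_0)\,\varphi(\eta_{[0,r]})\,f_{s'}(\eta_r);\ \tau>r\bigr].
$$

As $s,s'\to\infty$, (1.3) and the Cauchy–Schwarz inequality show that this tends to

$$
\frac{e^{\lambda r}}{\|u\|^2}\,E_{\nu_\rho}\bigl[u(\eta_0)\,\varphi(\eta_{[0,r]})\,u(\eta_r);\ \tau>r\bigr].
$$

The limit is the expectation of $\varphi$ for the stationary Markov process with marginal $u^2\,d\nu_\rho/\|u\|^2$ and semigroup $g\mapsto e^{\lambda t}\bar S_t(ug)/u$. This is the process called $P^u$ in [4].

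## APPENDIX

We justify the two random walk facts used in the Introduction. The Green function is $O(|i|^{2-d})$ [8]. Hence so is $h_i$, and $\sum_ih_i^2<\infty$ for $d\ge5$.

Let $p_d$ be the return probability of simple random walk on $\mathbb Z^d$. It equals the probability of hitting a given site from one of its neighbors. A walk from any other site must first reach such a neighbor, so $h_*\le|\Lambda|\,p_d$. Projecting a walk started at $(1,0,\dots,0)$ onto its first four coordinates shows that $p_d\le p_4$. The classical value $p_4=0.193\ldots$ [7] now gives $h_*\le2p_4<1/2$. The proof in [4] relies on the same numerical input.
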